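\documentclass{amsart}

\usepackage{amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Th}{\operatorname{Th}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title[Homology of arbitrary linkages]{Homology and stable splitting of arbitrary linkage spaces in high-dimensional Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
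We consider the configuration space in $\R^d$ of a linkage with an arbitrary graph and arbitrary bar lengths. After suspension, it splits into Thom spaces over sets of stresses which do not depend on $d$. This holds as soon as $d$ is at least the pathwidth, or three times the treewidth, however many bars there are. A class of graphs has such a uniform stable range exactly when its treewidth is bounded. For the moduli spaces we obtain sharp connectivity bounds, quadratic in $d$, and the Euler characteristic in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

A linkage is a finite connected graph $G$, with $n\geq 2$ vertices and $m$ edges, together with a vector $\ell\in\R^m$ of positive edge lengths. Its realizations in $\R^d$ up to translation form the configuration space $E_d(G,\ell)$, and its moduli space is $\M_d(G,\ell)=E_d(G,\ell)/SO(d)$. For polygons, where $G$ is a cycle, much is known. The homology of the moduli space was found for $d=2,3$ in \cite{farsch,hauknu,klyach}, and Farber and Fromm \cite{farfro} studied $E_d$ for $d\geq 3$. Sch\"utz \cite{schuet} treated the singular spaces $\M_d$ with $d\geq 4$, using an equivariant Morse-Bott function whose critical set has the same description in all dimensions.

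For other graphs there are results on special families, such as planar multipolygons \cite{holcom} and the connectedness of planar series-parallel linkages \cite{crumcl}. On the other hand, the universality theorems of Kapovich and Millson \cite{kapmil} and King \cite{king} show that in a fixed dimension essentially any topology occurs. We show that the uniform behaviour in $d$ seen for polygons nevertheless belongs to every linkage. The dimension in which it begins is governed by the width of the graph, and not by its size.

A \emph{stress} is any vector $\omega\in\R^m$ of edge weights, and $L_\omega$ is the corresponding weighted Laplacian of $G$. For $k=0,\ldots,n-1$ define
\[
\Omega_k=\Big\{\omega\in\R^m\;\Big|\;\sum_e\omega_e\ell_e^2\leq 0,\ L_\omega\mbox{ has exactly }n-1-k\mbox{ negative eigenvalues}\Big\}.
\]
This semialgebraic set carries a vector bundle $\xi_k$ of rank $k$, see Section \ref{basic}, with orientation sheaf $o_k$. None of these objects involves $d$. We write $\Th$ for the one-point compactification of the total space of a bundle, and $\pw(G)$, $\tw(G)$ for pathwidth and treewidth.

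\begin{theorem}\label{thmA}
Let $(G,\ell)$ be a linkage. Assume that $d\geq\pw(G)$, or that $d\geq 3\tw(G)$, or that $d\geq 3$ and $G$ is series-parallel. Then there is a homotopy equivalence
\[
\Sigma^{m+1}\big(E_d(G,\ell)_+\big)\;\simeq\;\bigvee_{k=0}^{n-1}\Sigma\Th(\xi_k^{\oplus d}).
\]
In particular, for all $j$,
\[
H^j(E_d(G,\ell);\Z)\;\cong\;\bigoplus_{k=0}^{n-1}H_c^{j+m-kd}(\Omega_k;o_k^{\otimes d}).
\]
\end{theorem}

No genericity is assumed. For polygons the theorem covers all $d\geq 2$, and for multipolygons all $d\geq 3$. For a rigid simplex it becomes Miller's stable splitting of the real Stiefel manifolds \cite{miller}, in its full range. To express the consequence for Betti numbers, put
\[
P_k(t)=\sum_j\dim H^j_c(\Omega_k;\Z/2)\,t^{j-m}.
\]

\begin{corollary}\label{corB}
In the range of Theorem \ref{thmA}, the mod $2$ Poincar\'e polynomial of $E_d(G,\ell)$ is $\sum_kP_k(t)\,t^{kd}$, so the total mod $2$ Betti number does not depend on $d$. For every $d\geq 1$ the same expression is a coefficientwise upper bound.
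\end{corollary}

The bound $\pw(G)$ is sharp for complete graphs, and a hypothesis on the width cannot be avoided.

\begin{theorem}\label{thmC}
For a class $\mathcal G$ of connected graphs the following are equivalent.
\begin{enumerate}
\item The treewidth is bounded on $\mathcal G$.
\item For some $d_0$, the splitting of Theorem \ref{thmA} holds for all $G\in\mathcal G$, all $\ell$ and all $d\geq d_0$.
\item For some $d_0$, the total mod $2$ Betti number of $E_d(G,\ell)$ is constant in $d\geq d_0$, for all $G\in\mathcal G$ and all $\ell$.
\end{enumerate}
\end{theorem}

For the moduli spaces we extend the connectivity and Euler characteristic results of \cite{schuet} to all graphs. Call $\ell$ \emph{realizable} if $E_d(G,\ell)\neq\emptyset$ for some $d$, and put $\N_d(G,\ell)=E_d(G,\ell)/O(d)$.

\begin{theorem}\label{thmD}
Let $\ell$ be realizable, $d\geq 1$ and $w=\tw(G)$.
\begin{enumerate}
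\item The space $\M_d(G,\ell)$ is $\big(\binom{d+1}{2}-m-1\big)$-connected, and $\N_d(G,\ell)$ is $\big(\binom{d+2}{2}-m-2\big)$-connected.
\item For $d\geq w$ the space $\M_d(G,\ell)$ is $\big(\binom{d+1-w}{2}-1\big)$-connected.
\item The Euler characteristic of $\M_d(G,\ell)$ is the coefficient of $u^d$ in
\[
\frac{2-u}{1-u}\,\sum_{k=0}^{n-1}P_k(-1)\,(1-u)^{\lceil k/2\rceil}(1+u)^{\lfloor k/2\rfloor}.
\]
\end{enumerate}
\end{theorem}

The bounds in (1) and (2) are attained, see Example \ref{sharp}, although for long cycles the bound of \cite{schuet} is better. Since $(-1)$-connected means non-empty, the lowest case of (1) is the rank bound of Barvinok \cite{barvin} and Pataki \cite{pataki}. The lowest case of (2) is the observation of Belk and Connelly \cite{belcon} that a realizable linkage can be realized in $\R^w$.

Studying quadratic equations through the index of their linear combinations is an idea of Agrachev \cite{agrach}, developed with Lerario in \cite{agrler}. In our setting it gives a spectral sequence built from the groups in Theorem \ref{thmA}, which collapses for degree reasons if $d\geq m$. Belotti, Lerario and Newman \cite{belene} used a collapse of this kind for spaces of geometric graphs. Eigenvalue filtrations also appear in Ullman's work on the Miller splitting \cite{ullman}.

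For fixed $d$ and many bars, the summands overlap in degree and no such argument is available. Instead we push the bundle over $\Omega_k$ to infinity whenever a negative eigenvalue approaches $0$. This requires a continuous choice of an approximate eigenvector with values in $\R^d$, and the main point of the paper is that small width provides one.

Section \ref{basic} fixes notation, and Section \ref{model} gives a model for the suspension of $E_d(G,\ell)$. The approximate eigenvectors are constructed in Section \ref{detect}. Theorems \ref{thmA} and \ref{thmC} are proved in Section \ref{split}, and Theorem \ref{thmD} in Sections \ref{connect} and \ref{euler}.

\section{Linkage spaces, stresses and width}\label{basic}

Graphs are simple. Number and orient the edges, and put $N=n-1$. A function $y$ on the vertices has a difference $x_e=y(v)-y(u)$ along each edge $e=uv$. The vectors $x$ obtained in this way form the \emph{cut space} $V\subset\R^m$, of dimension $N$. Its orthogonal complement is the \emph{cycle space} $C$. Both carry the standard inner product.

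An element $X\in V^d=V\otimes\R^d$ is a placement of the vertices in $\R^d$ up to translation, with edge vectors $X_e\in\R^d$. With $q(X)=(|X_e|^2)_e$ and $b=(\ell_e^2)_e$ we have
\[
E_d=E_d(G,\ell)=q^{-1}(b).
\]

For a stress $\omega$ and $x\in V$, let $A_\omega x$ be the orthogonal projection of $\omega x=(\omega_ex_e)_e$ to $V$. The operator $A_\omega$ is self-adjoint. It acts diagonally on $V^d$, and
\[
\langle A_\omega X,X\rangle=\langle\omega,q(X)\rangle,\qquad A_{\omega+t\mathbf 1}=A_\omega+t,
\]
where $\mathbf 1=(1,\ldots,1)$. The quadratic form of $A_\omega$ is that of the Laplacian
\[
(L_\omega y)(v)=\sum_{u\sim v}\omega_{uv}\,(y(v)-y(u)),
\]
taken modulo constants. So both have the same number of negative eigenvalues, and $\ker A_\omega$ is $\ker L_\omega$ modulo constants.

\begin{definition}
Let $\xi(\omega)\subset V$ be the sum of the eigenspaces of $A_\omega$ with eigenvalue $\geq 0$, and let $W_k=\{\omega\mid\dim\xi(\omega)=k\}$. Thus $\Omega_k$ is the part of $W_k$ where $\langle\omega,b\rangle\leq 0$. We write $\xi_k$ for the bundle over $\Omega_k$ with fibres $\xi(\omega)$. For $k<N$ and $\omega\in W_k$, let $-\mu(\omega)$ be the largest negative eigenvalue of $A_\omega$.
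\end{definition}

The function $\mu$ is positive and continuous on $W_k$.

We recall the notions of width in the form in which we use them. The \emph{pathwidth} is the least $p$ for which the vertices can be ordered $v_0,\ldots,v_N$ so that, for each $j$, at most $p$ of $v_0,\ldots,v_j$ have a neighbour among $v_{j+1},\ldots,v_N$, see \cite{kinner}. A \emph{$w$-tree} is built from $K_{w+1}$ by repeatedly joining a new vertex to a clique with $w$ vertices. The \emph{treewidth} is the least $w$ for which $G$ is a spanning subgraph of a $w$-tree.

A \emph{branch decomposition} is a tree with nodes of degree $1$ or $3$, whose leaves are the edges of $G$. Each edge of the tree divides the edges of $G$ into a set $D$ and its complement $\bar D$. The \emph{branchwidth} $\bw(G)$ is the least $\beta$ such that, in some branch decomposition, each of these pairs $D,\bar D$ has at most $\beta$ vertices in common. It is $0$ if $m=1$. By \cite{robsex} we have $\bw(G)\leq\tw(G)+1$, and $\bw(G)\leq 2$ if $G$ is \emph{series-parallel}, that is, has no $K_4$ minor. Each hypothesis of Theorem \ref{thmA} therefore implies $d\geq\delta(G)$, where
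\[
\delta(G)=\min\big\{\pw(G),\ \max\{3,\,3\bw(G)-3\}\big\}.
\]

Let $\Gamma\subset O(d)$ be a closed subgroup. The $\Gamma$-spaces below are locally compact semialgebraic sets with linear actions. Their orbit spaces are again locally compact and semialgebraic, by means of invariant polynomials. The one-point compactification $Y^+$ of such a set is a finite polyhedron \cite{bocoro}. We call a proper $\Gamma$-map a \emph{$\Gamma$-equivalence} if it induces an isomorphism on $H^*_c(-;\Z)$ of the orbit spaces. Recall that $H_c^*([0,\infty)\times Y)=0$ for every $Y$.

\begin{lemma}\label{fibrewise}
Let $f\colon Y\to Y'$ be a proper $\Gamma$-map, and $\pi\colon Y'\to P$ a $\Gamma$-invariant map to a locally compact Hausdorff space. If $f$ restricts to a $\Gamma$-equivalence over each point of $P$, then $f$ is a $\Gamma$-equivalence.
\end{lemma}

\begin{proof}
Pass to orbit spaces. As $f$ is proper, it induces a map $R\pi_!\Z\to R(\pi f)_!\Z$. By base change \cite[\S 2.6]{kassch}, the stalks are the compactly supported cohomology of the fibres. So this map is an isomorphism, and we apply $H^*_c(P;-)$.
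\end{proof}

\section{A model for the suspended configuration space}\label{model}

In this section $d\geq 1$ and $\Gamma$ are arbitrary. Write $c(\omega)=\langle\omega,b\rangle$, and define subsets of $\R^m\times V^d$ by
\begin{align*}
T'&=\{(\omega,X)\mid\langle A_\omega X,X\rangle\geq c(\omega)-1\},\\
\Xi'&=\{(\omega,X)\mid c(\omega)\leq 1,\ X\in\xi(\omega)^d\}.
\end{align*}
Let $T\subset T'$ and $\Xi\subset\Xi'$ be the parts where $c(\omega)\leq 0$. All four sets are closed, because $\xi(\omega)$ is the kernel of $\min(A_\omega,0)$, which is continuous in $\omega$. The part $\Xi_k$ of $\Xi$ over $\Omega_k$ is the total space of $\xi_k^{\oplus d}$, and $\bigcup_{j\geq k}\Xi_j$ is closed in $\Xi$.

\begin{lemma}\label{quadric}
Let $T_\omega\subset V^d$ be the fibre of $T'$ over $\omega$. If $c(\omega)\leq 1$, the inclusion $\xi(\omega)^d\subset T_\omega$ is a $\Gamma$-equivalence. If $c(\omega)>1$, then $H^*_c(T_\omega/\Gamma)=0$.
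\end{lemma}

\begin{proof}
Put $Q(X)=\langle A_\omega X,X\rangle$, and write $X=Y+U$ with $Y\in\xi(\omega)^d$ and $U$ orthogonal to $\xi(\omega)^d$. Then $T_\omega$ is given by
\[
-Q(U)\leq Q(Y)+1-c(\omega),
\]
and the left side is positive definite in $U$. Hence $Y+tU$, $t\in[0,1]$, is a proper equivariant deformation retraction of $T_\omega$ onto
\[
\{Y\in\xi(\omega)^d\mid Q(Y)\geq c(\omega)-1\}.
\]
For $c(\omega)\leq 1$ this is all of $\xi(\omega)^d$. For $c(\omega)>1$, scaling identifies it equivariantly with $[1,\infty)\times\{Y\mid Q(Y)=c(\omega)-1\}$.
\end{proof}

\begin{proposition}\label{duality}
The inclusions $\R^m\times E_d\subset T'\supset T\supset\Xi$ are $\Gamma$-equivalences.
\end{proposition}

\begin{proof}
Project $T'/\Gamma$ to $V^d/\Gamma$. The fibre over the orbit of $X$ is
\[
\{\omega\mid\langle\omega,q(X)-b\rangle\geq-1\}.
\]
This is $\R^m$ if $X\in E_d$, and a closed half-space otherwise. By Lemma \ref{fibrewise}, the first inclusion is a $\Gamma$-equivalence.

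Now project to $\omega$. By Lemmas \ref{fibrewise} and \ref{quadric}, the inclusions $\Xi'\subset T'$ and $\Xi\subset T$ are $\Gamma$-equivalences. So is $\Xi\subset\Xi'$, since scaling $\omega$ identifies $\Xi'-\Xi$ with the product of $(0,1]$ and the part of $\Xi'$ where $c=1$. It follows that $T\subset T'$ is a $\Gamma$-equivalence as well.
\end{proof}

It remains to separate the pieces $\Xi_k$ from one another inside $T$.

\section{Continuous choices of approximate eigenvectors}\label{detect}

\begin{definition}
Let $k<N$. A \emph{$d$-detector} on $W_k$ is a continuous map $s\colon W_k\to V^d$ such that, for every $\omega$, the vector $s(\omega)$ has a non-zero component in some eigenspace of $A_\omega$ with eigenvalue in the open interval $(-2\mu(\omega),0)$.
\end{definition}

We construct detectors in two ways. The first is by elimination.

\begin{lemma}\label{elimination}
Let $p=\pw(G)$. There are linear maps $s_\omega\colon V\to\R^p$, polynomial in $\omega\in\R^m$, such that $s_\omega$ does not vanish identically on $\ker A_\omega$ whenever $\ker A_\omega\neq 0$.
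\end{lemma}

\begin{proof}
Order the vertices as in the definition of pathwidth, and note that $1\leq p\leq N$. Use $y_i=y(v_i)-y(v_0)$, $i=1,\ldots,N$, as coordinates on $V$. For $j\geq p$, at least $j+1-p$ of the vertices $v_0,\ldots,v_j$ have all their neighbours among $v_0,\ldots,v_j$. So we can successively choose distinct vertices $u_p,\ldots,u_{N-1}$ such that $u_j$ and its neighbours are among $v_0,\ldots,v_j$. The linear form
\[
\phi_j(y)=(L_\omega y)(u_j)
\]
involves only $y_1,\ldots,y_j$, and it vanishes on $\ker A_\omega$.

We define $c_1,\ldots,c_N\in\R^p$ recursively. Write $s_j(y)=y_1c_1+\cdots+y_jc_j$, and for $j\geq p$ let $B_j$ be the square matrix of
\[
(s_j,\phi_p,\ldots,\phi_{j-1})\colon\R^j\to\R^p\times\R^{j-p}.
\]
Let $c_1,\ldots,c_p$ be the standard basis, so that $\det B_p=1$. The last column of $B_{j+1}$ is $(c_{j+1},0)$, and the other columns do not involve $c_{j+1}$. Let $(\gamma_j,a_p,\ldots,a_j)$, with $\gamma_j\in\R^p$, be the vector of cofactors of the last column. We put $c_{j+1}=\gamma_j$. Then
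\[
\det B_{j+1}=|\gamma_j|^2,\qquad a_j=\pm\det B_j.
\]
Set $s_\omega=s_N$. If $\det B_N\neq 0$, then $s_N$ is injective on $\ker A_\omega$ and we are done.

Otherwise choose $j$ with $\det B_j\neq 0=\det B_{j+1}$. Then $\gamma_j=0$ and $a_j\neq 0$. The vector of cofactors is orthogonal to the first $j$ columns of $B_{j+1}$, so
\begin{equation}\label{relation}
a_p\phi_p+\cdots+a_j\phi_j=0.
\end{equation}
For $i\geq j$, each entry of $\gamma_i$ is up to sign a minor containing the dependent rows $\phi_p,\ldots,\phi_j$. Hence $c_{i+1}=0$ for all $i\geq j$, and $s_N=s_j$.

Let $y$ be the function with $y(u_i)=a_i$ for $p\leq i\leq j$, and value $0$ at all other vertices. As $L_\omega$ is symmetric, (\ref{relation}) says that $L_\omega y=0$. The function $y$ is not constant on $v_0,\ldots,v_j$, since $a_j\neq 0$ and only $j+1-p\leq j$ of these vertices are among $u_p,\ldots,u_j$. So $(y_1,\ldots,y_j)\neq 0$. This vector is annihilated by $\phi_p,\ldots,\phi_{j-1}$, and $B_j$ is invertible. Therefore $s_N(y)=s_j(y)\neq 0$.
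\end{proof}

The second construction chooses an approximate eigenvector in a space of large dimension, where the choice is convex, and then folds it into $\R^d$. The folding is a continuous version of the usual argument for flattening $w$-trees, compare \cite{belcon}.

\begin{lemma}\label{folding}
Let $\Lambda=\Lambda_1+\cdots+\Lambda_r$ be a real vector space, with $\dim\Lambda_i\leq d$ for all $i$. Assume that for each $i>1$ the subspace $\Lambda_i\cap(\Lambda_1+\cdots+\Lambda_{i-1})$ lies in some $\Lambda_j$ with $j<i$. Then one can assign to each inner product $M$ on $\Lambda$, continuously in $M$, a linear map $\Phi_M\colon\Lambda\to\R^d$ which is isometric on every $\Lambda_i$.
\end{lemma}

\begin{proof}
Suppose that $\Phi_M$ has been defined on $\Lambda_1+\cdots+\Lambda_{i-1}$. By assumption it is isometric on the intersection of this sum with $\Lambda_i$. As $M$ varies, the isometric extensions from the intersection to $\Lambda_i$ form a fibre bundle. The fibre is a Stiefel manifold, which is non-empty because $\dim\Lambda_i\leq d$. The space of inner products is convex, so the bundle has a section. This extends $\Phi_M$ to $\Lambda_1+\cdots+\Lambda_i$.
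\end{proof}

Folding only the positions of the vertices would destroy the equilibrium of forces, so we fold positions and forces together. Let $\Lambda$ be the dual of $V\oplus C$. For an edge $e$, let $\mathbf x_e,\mathbf f_e\in\Lambda$ send $(x,f)\in V\oplus C$ to $x_e$ and $f_e$ respectively.

\begin{lemma}\label{branch}
Let $m\geq 2$ and $d\geq\max\{3,\,3\bw(G)-3\}$. There are linear maps $\Phi_M\colon\Lambda\to\R^d$, continuous in the inner product $M$, which are isometric on the span of $\mathbf x_e,\mathbf f_e$ for every edge $e$.
\end{lemma}

\begin{proof}
For a set $D$ of edges, let $\Lambda(D)$ be the span of all $\mathbf x_e,\mathbf f_e$ with $e\in D$. Take a branch decomposition of width $\beta=\bw(G)$. To a leaf $e$ assign $\Lambda_e=\Lambda(\{e\})$. These spaces have dimension at most $2$ and span $\Lambda$. An inner node $t$ divides the edges into three parts $D_1,D_2,D_3$, and we assign to it
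\[
\Lambda_t=\Lambda(\bar D_1)\cap\Lambda(\bar D_2)\cap\Lambda(\bar D_3).
\]
We check the hypotheses of Lemma \ref{folding}.

The annihilator $U_D$ of $\Lambda(\bar D)$ consists of the pairs $(x,f)$ with both $x$ and $f$ supported in $D$. Let $r(D)$ be the number of edges in a maximal forest in $D$. The cuts supported in $D$ form a space of dimension $N-r(\bar D)$, and the cycles one of dimension $|D|-r(D)$. For $D\neq\emptyset$, the number $r(D)$ is smaller than the number of vertices met by $D$. Hence
\[
r(D_i)+r(\bar D_i)\leq n+\beta-2,\qquad\dim U_{D_i}\geq|D_i|-(\beta-1).
\]
The annihilator of $\Lambda_t$ is the direct sum of the three $U_{D_i}$, and $\dim\Lambda=m$. So $\dim\Lambda_t\leq 3(\beta-1)\leq d$.

Root the tree at a leaf, and list the nodes so that parents precede their children. Let $t$ be a node other than the root, and $D$ the set of leaves in the subtree at $t$. By construction $\Lambda_t\subset\Lambda(D)$, while $\Lambda_{t'}\subset\Lambda(\bar D)$ for every node $t'$ outside this subtree, in particular for every earlier node. So $\Lambda_t$ meets the sum of the earlier spaces inside $\Lambda(D)\cap\Lambda(\bar D)$. This intersection lies in the space assigned to the parent of $t$.
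\end{proof}

\begin{proposition}\label{detectors}
For every $k<N$ there is a $\delta(G)$-detector on $W_k$.
\end{proposition}

\begin{proof}
For $\omega\in W_k$ write $\mu=\mu(\omega)$ and $\eta=\omega+\mu\mathbf 1$. Then $\ker A_\eta\neq 0$ is the eigenspace of $A_\omega$ for $-\mu$. Using the inner product on $V$, regard the map $s_\eta$ of Lemma \ref{elimination} as an element of $V^p$. It has a non-zero component in $(\ker A_\eta)^p$, so $\omega\mapsto s_\eta$ is a $\pw(G)$-detector. This also settles the case $m=1$.

Now let $m$ and $d$ be as in Lemma \ref{branch}. Consider the following condition on an inner product $M$ on $\Lambda$:
\begin{equation}\label{convexcond}
\sum_e|\eta_e\mathbf x_e-\mathbf f_e|_M^2\;<\;\mu^2\sum_e|\mathbf x_e|_M^2.
\end{equation}
It can be satisfied for each $\omega$. Indeed, if $0\neq x\in\ker A_\eta$, then $f=\eta x$ lies in $C$. The semidefinite form $\lambda\mapsto\lambda(x,f)^2$ makes the left side zero and the right side positive, so any nearby inner product will do. The inequality is linear in $M$, and for fixed $M$ it is an open condition on $\omega$. A partition of unity on $W_k$ therefore gives a continuous solution $M(\omega)$.

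The linear map $\Phi=\Phi_{M(\omega)}$ is an element $(X,F)$ of $V^d\oplus C^d$, with $X_e=\Phi(\mathbf x_e)$ and $F_e=\Phi(\mathbf f_e)$. By Lemma \ref{branch}, the inequality (\ref{convexcond}) becomes $|\eta X-F|<\mu|X|$. The orthogonal projection of $\eta X-F$ to $V^d$ is $A_\eta X$. Hence
\[
|(A_\omega+\mu)X|<\mu|X|.
\]
So $X$ has a non-zero component for some eigenvalue $\lambda$ with $|\lambda+\mu|<\mu$, and $\omega\mapsto X$ is a $d$-detector.
\end{proof}

\section{The splitting and its range}\label{split}

We prove Theorem \ref{thmA} in a form which also applies to quotients.

\begin{theorem}\label{splitting}
Let $d\geq\delta=\delta(G)$, and let $\Gamma\subset O(d)$ be a closed subgroup which fixes $\R^\delta\subset\R^d$ pointwise. Then
\[
\Sigma^{m+1}\big((E_d/\Gamma)_+\big)\;\simeq\;\bigvee_{k=0}^{N}\Sigma\,(\Xi_k/\Gamma)^+.
\]
\end{theorem}

\begin{proof}
Let $k<N$, and let $s\colon W_k\to V^\delta\subset V^d$ be a detector. The function $\psi(t)=\max\{0,1-|t+1|\}$ is positive exactly on $(-2,0)$. So $\psi(A_\omega/\mu(\omega))\,s(\omega)$ is non-zero and continuous in $\omega\in W_k$. Let $Z(\omega)$ be its positive multiple with
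\begin{equation}\label{normZ}
|Z(\omega)|^2=\frac{1}{2\mu(\omega)}.
\end{equation}
This vector is fixed by $\Gamma$, and it is a sum of eigenvectors with eigenvalues in $(-2\mu(\omega),0)$. It is therefore orthogonal to $\xi(\omega)^d$, and $\langle A_\omega Z(\omega),Z(\omega)\rangle\geq-1$. On $W_N$ put $Z=0$.

For $\omega\in\Omega_k$, $Y\in\xi(\omega)^d$ and $t\in[0,1]$, it follows that $Y+tZ(\omega)\in T_\omega$. So there is a continuous $\Gamma$-map, defined on the topological disjoint union,
\[
\sigma\colon\coprod_{k=0}^N\Xi_k\to T,\qquad\sigma(\omega,Y)=(\omega,Y+Z(\omega)).
\]

We claim that $\sigma$ is proper. On $\Xi_N$ it is a closed inclusion. Let $k<N$, and let $(\omega_i,Y_i)\in\Xi_k$ be a sequence with bounded image. By orthogonality both $Y_i$ and $Z(\omega_i)$ are bounded, so (\ref{normZ}) gives $\mu(\omega_i)\geq\varepsilon$ for some $\varepsilon>0$. A subsequence converges to a point $(\omega,Y)\in\Xi$. The operator $A_\omega$ has $k$ eigenvalues which are $\geq 0$, and $N-k$ eigenvalues which are $\leq-\varepsilon$. Hence $(\omega,Y)\in\Xi_k$, which proves the claim.

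Over a fixed $\omega$, the maps $Y\mapsto Y+tZ(\omega)$ form a proper equivariant homotopy between $\sigma$ and the inclusion $\xi(\omega)^d\subset T_\omega$. By Lemmas \ref{fibrewise} and \ref{quadric}, $\sigma$ is a $\Gamma$-equivalence. Together with Proposition \ref{duality}, this gives maps of finite polyhedra
\[
\Sigma^m\big((E_d/\Gamma)_+\big)\longrightarrow(T'/\Gamma)^+\longleftarrow\bigvee_k(\Xi_k/\Gamma)^+
\]
which are isomorphisms on integral cohomology, and hence on homology. The first space is connected, so all three are. After one suspension they are simply connected, and the maps become homotopy equivalences by Whitehead's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{corB}]
Take $\Gamma$ trivial. The formulas for the cohomology follow from the Thom isomorphism
\[
H^{j+m}_c(\Xi_k;\Z)\cong H_c^{j+m-kd}(\Omega_k;o_k^{\otimes d})
\]
and its mod $2$ version. For arbitrary $d$ we still have $H^j(E_d)\cong H^{j+m}_c(\Xi)$ by Proposition \ref{duality}. The exact sequences of the filtration of $\Xi$ by the closed sets $\bigcup_{i\geq k}\Xi_i$ give the upper bound.
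\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Theorem \ref{thmA} shows that (1) implies (2), and the Thom isomorphism shows that (2) implies (3). If (3) holds, every realizable length vector on a graph in $\mathcal G$ is realizable in $\R^{d_0}$. The same is then true if zero lengths are allowed, because $q$ is proper and so $q(V^{d_0})$ is closed.

Let $f(G)$ be the least dimension in which all such length vectors on $G$ can be realized. Fiorini, Huynh, Joret and Muller \cite[\S 2]{fihujm} show that the minor-monotone parameter $f$ is unbounded on triangular grids. A class of unbounded treewidth contains every planar graph as a minor of one of its members \cite{robsev}. Since $f\leq d_0$ on $\mathcal G$, we get (1).
\end{proof}

\begin{example}
Let $G=K_n$ with all lengths $1$, so that $\pw(G)=N$. For $d\geq N$ the space $E_d$ is the Stiefel manifold of $N$-frames in $\R^d$. Here $\omega\mapsto A_\omega$ is an isomorphism onto the space of self-adjoint operators, and $c(\omega)$ is a positive multiple of $\tr A_\omega$. A point of $\Omega_k$ thus consists of a $k$-plane $\gamma\subset V$, an operator $A'\geq 0$ on $\gamma$ and an operator $A''>0$ on $\gamma^\perp$, with $\tr A'\leq\tr A''$. Shrinking $A'$ to $0$ is a proper deformation retraction. So $\Th(\xi_k^{\oplus d})$ is homotopy equivalent to the Thom space of $\gamma^{\oplus d}\oplus\operatorname{Sym}^2\gamma^\perp$ over the Grassmannian. Up to suspension these are the summands of \cite{miller}.

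For $d=N-1$ the space $E_d$ is empty, while $\Omega_0\cong\R^m$. So the hypothesis $d\geq\pw(G)$ cannot be weakened to $d\geq\pw(G)-1$.
\end{example}

\begin{remark}
The map $Z$ does not depend on the lengths. We may therefore let $b$ range over a compact semialgebraic set $B\subset\R^m$, add $b$ as a coordinate to all spaces, and apply Lemma \ref{fibrewise} over $B$. This proves Theorem \ref{splitting} for $q^{-1}(B)$, with $\Omega_k$ replaced by $\{(b,\omega)\in B\times W_k\mid\langle\omega,b\rangle\leq 0\}$. In particular it holds for linkages with cables and telescopic bars.
\end{remark}

\begin{remark}
Attach a rigid $\delta$-dimensional simplex to one vertex of $(G,\ell)$. For $d>\delta$ the moduli space of the resulting linkage is $E_d(G,\ell)/SO(d-\delta)$, so it splits by Theorem \ref{splitting}. We do not claim such a splitting for $\M_d(G,\ell)$ itself. We also do not know whether $3\tw(G)$ can be replaced by $\tw(G)$ in Theorem \ref{thmA}.
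\end{remark}

\section{Connectivity of the moduli spaces}\label{connect}

Let $\ell$ be realizable. Let $K=K(G,\ell)$ be the set of positive semidefinite $m\times m$ matrices with range in $V$ and diagonal $b$. It is compact, convex and non-empty. The Gram matrix $(\langle X_e,X_f\rangle)_{e,f}$ identifies $\N_d$ with the set of matrices of rank at most $d$ in $K$. The induced map $g\colon\M_d\to\N_d$ is a double cover over the matrices of rank $d$, and is bijective over the others.

We use the following consequence of Smale's Vietoris theorem \cite{smale}. For $\kappa<-1$ every space counts as $\kappa$-connected.

\begin{lemma}\label{vietoris}
If a continuous semialgebraic map between compact semialgebraic sets has $\kappa$-connected fibres, then its source is $\kappa$-connected if and only if its target is.\hfill\qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
We treat both statements at once. For a non-empty face $F$ of $K$, let $Y(F)$ be the part of $\M_d$, respectively $\N_d$, which lies over $F$. Let $\kappa$ be the claimed connectivity. We may assume $\kappa\geq-1$, and we show by induction on $\dim F$ that $Y(F)$ is $\kappa$-connected.

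Let $R$ be the range of a matrix in the relative interior of $F$, and $r=\dim R$. By the description of the faces of the semidefinite cone, compare \cite{pataki}, $F$ consists of all matrices in $K$ with range in $R$. Its relative interior consists of those of rank $r$, and
\[
\dim F\geq\binom{r+1}{2}-m.
\]
If $r<d$, then $Y(F)=F$ is contractible. The same holds for $r=d$ in the case of $\N_d$. For $r=d$ in the case of $\M_d$, the space $Y(F)$ is the double of $F$ along its boundary. This is a sphere of dimension $\dim F\geq\kappa+1$.

Now let $r>d$. Then $Y(F)$ lies over the boundary of $F$, and
\[
\dim F\geq\binom{d+2}{2}-m\geq\kappa+2.
\]
Let $S$ be the unit sphere in the direction space of the affine hull of $F$. It is $\kappa$-connected. For $u\in S$, let $F_u$ be the proper face of $F$ on which $\langle u,-\rangle$ is maximal, and put
\[
I=\{(z,u)\in Y(F)\times S\mid z\in Y(F_u)\}.
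\]
This set is compact and semialgebraic. The fibres of $I\to S$ are the spaces $Y(F_u)$, which are $\kappa$-connected by induction. A fibre of $I\to Y(F)$ is the intersection of $S$ with the normal cone of $F$ at a boundary point. This cone is non-zero, convex and contains no line, so the fibre is contractible. Two applications of Lemma \ref{vietoris} complete the induction.
\end{proof}

The proof uses only that $K$ is a compact section of the semidefinite cone by $m$ affine equations, so it applies to the matrices of bounded rank in any such set. It is related to the theorem of Larman and Rogers \cite{larrog} on paths in the $1$-skeleton of a convex body.

For the second bound, let $H$ be a graph built from one vertex by repeatedly joining a new vertex to a non-empty clique with at most $w$ vertices. Every $w$-tree is of this form. Give $H$ realizable lengths, now allowing the value $0$. Let $v$ be the last vertex and $H'=H-v$.

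The vertex $v$ and its neighbours form a clique. So the lengths determine the dimension $a\leq w-1$ of the affine span of the neighbours, the orthogonal projection of $v$ to this span, and the distance $h$ of $v$ from it. If $h=0$, the position of $v$ is determined by $H'$. If $h>0$ and $d\geq w$, then $E_d(H)\to E_d(H')$ is a sphere bundle with fibre of dimension $d-a-1\geq d-w$.

By induction, $E_d(H)$ is non-empty for $d\geq w$, connected for $d\geq w+1$ and simply connected for $d\geq w+2$. As $SO(d)$ is connected, the same is true of $\M_d(H)$, see \cite[II.6.3]{bredon}.

\begin{lemma}\label{strata}
Let $K_r(H)$ be the set of matrices of rank $r\geq w$ in $K(H)$, and let $h_r=\binom{r+1-w}{2}$. Then $H^j_c(K_r(H);\mathcal L)=0$ for $j<h_r$ and every local system $\mathcal L$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. There is nothing to prove if $H$ has one vertex or if $r=w$. If $h=0$, then $K_r(H)\cong K_r(H')$. So let $r>w$ and $h>0$.

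The open part of $K_r(H)$ on which $v$ lies in the affine span of $H'$ is a sphere bundle over $K_r(H')$. Its complement lies over $K_{r-1}(H')$. There $v$ is determined, up to isometry, by its projection to the span of $H'$. This projection ranges over an open disc of radius $h$ and dimension $r-1-a\geq r-w$.

By induction and the Leray spectral sequence with compact supports, the cohomology of the two parts vanishes in degrees below $h_r$ and below $h_{r-1}+r-w=h_r$ respectively. The exact sequence of the decomposition gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
Let $H$ be a $w$-tree containing $G$ as a spanning subgraph. Map a point of $\M_d(G,\ell)$ to the squared lengths of the edges of $H$. All realizable lengths on $H$ are realizable in $\R^d$, so the image is a linear image of $K(G,\ell)$, and is convex. The fibres are moduli spaces $\M_d(H)$. By Lemma \ref{vietoris}, it suffices to show that these are $(h_d-1)$-connected.

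We have seen this for $d=w$ and $d=w+1$. For $d\geq w+2$ they are simply connected. By the Hurewicz theorem it is then enough to show that their reduced cohomology, over any field $\mathbb F$, vanishes in degrees below $h_d$.

The complement of $\N_d(H)$ in the convex set $K(H)$ is the union of the $K_r(H)$ with $r>d$. So Lemma \ref{strata} gives $\tilde H^j(\N_d(H);\mathbb F)=0$ for $j<h_{d+1}-1$, and in particular for $j<h_d$. The map $g$ is finite, and the quotient sheaf $g_*\mathbb F/\mathbb F$ is a local system on $K_d(H)$, extended by zero. By Lemma \ref{strata} again, $H^j(\N_d(H);\mathbb F)\to H^j(\M_d(H);\mathbb F)$ is onto for $j<h_d$.
\end{proof}

\begin{example}\label{sharp}
Let $G$ be any connected graph, and take the lengths from an affinely independent placement of its vertices. Then $K$ has dimension $\binom n2-m$. For $n=d+1$ the space $\M_d$ is the double of $K$, a sphere of dimension $\binom{d+1}{2}-m$. For polygons this is the sphere found in \cite{schuet}. For $n=d+2$ we get $\N_d=\partial K$, a sphere of dimension $\binom{d+2}{2}-m-1$. Finally, a $w$-tree with $d+1$ vertices has $\binom{d+1}{2}-\binom{d+1-w}{2}$ edges. So all three bounds are attained.
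\end{example}

\section{The Euler characteristic of the moduli spaces}\label{euler}

Proposition \ref{duality} holds in every dimension. As a result, the stable Betti numbers also carry information below the stable range.

\begin{proof}[Proof of Theorem \ref{thmD}(3)]
The Euler characteristic with compact supports $\chi_c$ is additive on semialgebraic sets and multiplicative in bundles. Also $P_k(-1)=(-1)^m\chi_c(\Omega_k)$. So Proposition \ref{duality} with $\Gamma=SO(d)$ gives
\[
\chi(\M_d)=(-1)^m\chi_c(\Xi/SO(d))=\sum_kP_k(-1)\,\chi_c\big((\R^d)^k/SO(d)\big).
\]
We compute the last factor with echelon matrices, as in \cite{kebacl,schuet}. By the Gram--Schmidt process, the $O(d)$-orbits of rank $r\leq d$ in $(\R^d)^k$ correspond to the $r\times k$ echelon matrices with $r$ positive pivots. These form open cells of dimension $k_1+\cdots+k_r$, indexed by the row lengths $k\geq k_1>\cdots>k_r\geq 1$. Their total Euler characteristic $\epsilon_r$ is the coefficient of $u^r$ in
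\[
\prod_{i=1}^k\big(1+(-1)^iu\big)=(1-u)^{\lceil k/2\rceil}(1+u)^{\lfloor k/2\rfloor}.
\]
For $SO(d)$ the cells of rank $d$ occur twice. We obtain $\epsilon_0+\cdots+\epsilon_{d-1}+2\epsilon_d$, which is the coefficient of $u^d$ after multiplying the product by $\frac{2-u}{1-u}$.
\end{proof}

\begin{example}
For the equilateral pentagon and large $d$, the calculations of \cite{farfro} give the mod $2$ Poincar\'e polynomial
\[
1+5z+4z^2+t^{-1}(4z^2+5z^3+z^4),\qquad z=t^{d-1}.
\]
Hence $P_0,\ldots,P_4$ are $1$, $5t^{-1}$, $4t^{-2}+4t^{-3}$, $5t^{-4}$ and $t^{-5}$. For $d=2$, Corollary \ref{corB} yields $1+9t+9t^2+t^3$, as it should for the product of a circle and a surface of genus $4$. The series in Theorem \ref{thmD}(3) is
\[
-6u^2+7u^3+0\cdot u^4+u^5+u^6+\cdots.
\]
Its coefficients are the Euler characteristics of the known moduli spaces: the surface of genus $4$, the complex projective plane blown up in four points, the sphere $S^5$, and a disc for all $d\geq 5$.
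\end{example}

\end{document}
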